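\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Optimal Hardy weights via an energy identity]
{Strictly positive optimal Hardy weights on manifolds and graphs:
a short proof via an energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das, Keller and Pinchover proved that powers of a Green potential $G$ of a
$p$-Schr\"odinger operator yield a family of critical Hardy weights which is
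optimal at one endpoint. We give a short proof of their theorem. One
integration by parts evaluates the Hardy functional exactly on powers of $G$,
and criticality, positive-criticality and null-criticality are read off from
the result. The argument also works on graphs, where it removes the bounded
oscillation assumption for all $1<p<\infty$.

\medskip
\noindent 2020 {\em Mathematics Subject Classification.}
Primary 35A23; Secondary 35J92, 39A12.\\[1mm]
{\em Keywords:} Criticality, Green potential, optimal Hardy weight,
$p$-Laplacian, weighted graphs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The search for Hardy weights that cannot be enlarged goes back to Agmon
\cite{Ag}. Optimal weights were constructed for linear operators in \cite{DFP},
for quasilinear operators in \cite{DP,V}, and on graphs in \cite{KPP,F}.
Recently, Das, Keller and Pinchover \cite{DKP} obtained strictly positive ones
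from Green potentials with integrable charge. Their weights $W_{1+\eps}$ are
positive-critical for $0<\eps\leq1$ and, under a sign condition, null-critical
for $\eps=0$.

The proof in \cite{DKP} follows the scheme of \cite{DP,V}. The flux of the
Green potential $G$ through its level sets is estimated by a Gauss--Green
theorem for divergence-measure fields and a Sard theorem for
$C^{1,\alpha}$-functions. The Hardy functional is then replaced by the
simplified energy of \cite{PTT}, which is estimated on logarithmic cutoffs by
the coarea formula, separately for $p\leq2$ and $p>2$. The simplified energy is
also the basic tool in the discrete quasilinear results of \cite{F,FN}.

In this note we prove the theorem without any of these tools. Testing the
equation for $G$ with $G^\delta$ gives the value of
$\int G^{\delta-1}|\nabla G|_A^p\dx$, which is $O(1/\delta)$. On the function
$G^{(p-1+\delta)/p}$, the Hardy functional equals this integral times an explicit
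factor with a double zero at $\delta=\eps$. The theorem follows from these two
facts.

Several ingredients have precedents. Perturbing the exponent of a formal
extremal is the classical way to show that a Hardy constant is sharp, see
e.g.\ \cite{BFT}, and testing an equation with powers of its solution is the
standard device behind Caccioppoli estimates. Closest to our argument is the
work of Hake, Keller and Pogorzelski \cite[Theorem~3.4]{HKP1} on the fractional
Laplacian on $\mathbb{Z}^d$. They approximate a null-critical ground state by
positive-critical ones, and they too play a double zero against a simple pole,
using asymptotics of the Riesz kernel. Here an exact identity replaces the
asymptotics, so that neither linearity nor information on the geometry is
needed. For $p=2$, the same authors \cite{HKP2} already obtained optimal weights
from potentials on graphs without bounded oscillation, and our condition for
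null-criticality is the quasilinear form of theirs.

\section{Setting}\label{sec_setting}

Let $1<p<\infty$, and let $\Omega$ be a domain in $\R^n$, or in a noncompact
Riemannian manifold of dimension $n$ with volume element $\mathrm{d}x$, where
$n\geq2$. Let $A$ be symmetric, locally H\"older continuous and locally uniformly
positive definite, and let $V\in L^q_\loc(\Omega)$, $q>n$, be real valued. With
$|\xi|_A^2=A\xi\cdot\xi$, we write
\begin{align*}
Q_{A,V}(\varphi)&=\int_\Omega\big(|\nabla\varphi|_A^p+V|\varphi|^p\big)\dx,\\
Q'_{A,V}(u)&=-\operatorname{div}\big(|\nabla u|_A^{p-2}A\nabla u\big)+V|u|^{p-2}u.
\end{align*}
Equations are meant in the weak sense. By mollification, equations and
inequalities that hold for test functions in $C_c^\infty(\Omega)$ also hold for
compactly supported Lipschitz test functions.

\begin{definition}
A function $0\lneqq W\in L^q_\loc(\Omega)$ is a {\em Hardy weight} for $Q_{A,V}$
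if $Q_{A,V-W}\geq0$ on $C_c^\infty(\Omega)$. In this case $Q_{A,V-W}$ is
{\em critical} if $U=0$ is the only function $0\leq U\in L^1_\loc(\Omega)$ with
\begin{equation}\label{eq_U}
\int_\Omega U|\varphi|^p\dx\leq Q_{A,V-W}(\varphi)
\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
\end{equation}
For a critical functional, a positive solution $v$ of $Q'_{A,V-W}(v)=0$ is called
the {\em ground state}. The functional is {\em positive-critical} with respect
to $W$ if $\int_\Omega Wv^p\dx<\infty$. Otherwise it is {\em null-critical}, and
$W$ is called {\em optimal}.
\end{definition}

For $0\lneqq f\in L^q_\loc(\Omega)$, the {\em Green potential} of $Q_{A,V}$ with
charge $f$ is the minimal positive solution of $Q'_{A,V}(u)=f$, if it exists. As
in \cite{DKP}, two standard facts belong to the setting: solutions of this
equation are of class $C^1$ \cite{L}, and the ground state of a critical
functional is unique up to a constant factor \cite[Theorem~4.15]{PP}. We use no
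other result from the literature.

For $0\leq\delta\leq1$, let $\gamma_\delta=(p-1+\delta)/p$. Throughout,
$0\leq\eps\leq1$ is fixed, and
\[
\gamma=\gamma_\eps,\qquad c_\eps=\gamma^{1-p}.
\]
Note that $\gamma-\eps=(p-1)(1-\gamma)\geq0$. We write $\bar\infty$ for the point
at infinity of the one-point compactification.

\begin{theorem}[{cf.\ \cite[Theorems 2.4 and 5.1]{DKP}}]\label{thm_main}
Let $0\lneqq f\in L^1(\Omega)\cap L^q_\loc(\Omega)$, and let $G$ be a positive
solution of $Q'_{A,c_\eps V}(G)=f$ in $\Omega$, for instance the Green potential
of a subcritical functional $Q_{A,c_\eps V}$. Then
\[
W=W_{1+\eps}:=\gamma^{p-1}\left((\gamma-\eps)\frac{|\nabla G|_A^p}{G^p}
+\frac{f}{G^{p-1}}\right)
\]
is a Hardy weight for $Q_{A,V}$, and $W>0$ if $f>0$. Suppose further that
\begin{equation}\label{eq_H}
\lim_{x\to\bar\infty}G(x)=0\qquad\text{and}\qquad
\int_\Omega V^-G^{p-1}\dx<\infty.
\end{equation}
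Then the functional $Q_{A,V-W}$ is
\begin{enumerate}
\item[(a)] critical, with ground state $v=G^\gamma$;
\item[(b)] positive-critical with respect to $W$ if $0<\eps\leq1$;
\item[(c)] null-critical with respect to $W$ if $\eps=0$ and
$c_0\int_\Omega VG^{p-1}\dx<\int_\Omega f\dx$.
\end{enumerate}
In particular, if $\eps=0$, $f>0$ and $\int_\Omega VG^{p-1}\dx\leq0$, then $W_1$
is a strictly positive optimal Hardy weight for $Q_{A,V}$.
\end{theorem}

Section~\ref{sec_prelim} recalls why $W$ is a Hardy weight. The energy identity
is proved in Section~\ref{sec_identity}, and Theorem~\ref{thm_main} in
Section~\ref{sec_proof}. Section~\ref{sec_disc} treats graphs. In
Section~\ref{sec_lin} we note that the identity also answers a spectral question
raised in \cite{DKP}.

The letter $C$ stands for positive constants that do not depend on the
parameters $\delta$ and $t$ used below.

\section{Preliminaries}\label{sec_prelim}

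Put $\mu:=f-c_\eps VG^{p-1}$. The equation for $G$ says that
\begin{equation}\label{eq_G}
\int_\Omega|\nabla G|_A^{p-2}A\nabla G\cdot\nabla\psi\dx=\int_\Omega\mu\psi\dx
\end{equation}
for all compactly supported Lipschitz functions $\psi$. By the choice of $c_\eps$,
\begin{equation}\label{eq_WV}
W-V=\gamma^{p-1}\left((\gamma-\eps)\frac{|\nabla G|_A^p}{G^p}
+\frac{\mu}{G^{p-1}}\right).
\end{equation}
The next lemma is the usual supersolution construction \cite{DP} combined with
Picone's inequality \cite{AH}. We include the proof for completeness.

\begin{lemma}[Hardy inequality]\label{lem_hardy}
The function $v=G^\gamma$ solves $Q'_{A,V-W}(v)=0$ in $\Omega$, and
$Q_{A,V-W}\geq0$.
\end{lemma}

\begin{proof}
We have
$|\nabla v|_A^{p-2}\nabla v=\gamma^{p-1}G^{\eps-\gamma}|\nabla G|_A^{p-2}\nabla G$
and $v^{p-1}=G^{p-1+\eps-\gamma}$. Replacing $\psi$ by
$\gamma^{p-1}G^{\eps-\gamma}\psi$ in \eqref{eq_G} and using \eqref{eq_WV}, we get
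\[
\int_\Omega|\nabla v|_A^{p-2}A\nabla v\cdot\nabla\psi\dx
=\int_\Omega(W-V)v^{p-1}\psi\dx,
\]
which is the equation for $v$. Given $\varphi\in C_c^\infty(\Omega)$, take
$\psi=|\varphi|^p/v^{p-1}$ and put $s=|\varphi||\nabla v|_A/v$. The
Cauchy--Schwarz and Young inequalities give
\[
\int_\Omega(W-V)|\varphi|^p\dx
\leq\int_\Omega\big(ps^{p-1}|\nabla\varphi|_A-(p-1)s^p\big)\dx
\leq\int_\Omega|\nabla\varphi|_A^p\dx.\qedhere
\]
\end{proof}

\section{The energy identity}\label{sec_identity}

For $0<\delta\leq1$, let
\[
I(\delta):=\int_\Omega G^{\delta-1}|\nabla G|_A^p\dx.
\]

\begin{lemma}[Energy identity]\label{lem_energy}
Assume \eqref{eq_H}. Then $\mu$ and $VG^{p-1}$ are integrable, $I(\delta)$ is
finite, and
\[
\delta I(\delta)=\int_\Omega\mu G^\delta\dx,\qquad
\lim_{\delta\to0}\delta I(\delta)=\int_\Omega\mu\dx.
\]
\end{lemma}

\begin{proof}
By \eqref{eq_H}, $G$ is bounded, $\mu^+\leq f+c_\eps V^-G^{p-1}$ is integrable,
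and $(G^\delta-t)^+$ has compact support for $t>0$. With this test function,
\eqref{eq_G} reads
\[
\delta\int_{\{G^\delta>t\}}G^{\delta-1}|\nabla G|_A^p\dx
+\int_\Omega\mu^-(G^\delta-t)^+\dx=\int_\Omega\mu^+(G^\delta-t)^+\dx.
\]
As $t\downarrow0$, monotone convergence yields
\[
\delta I(\delta)+\int_\Omega\mu^-G^\delta\dx=\int_\Omega\mu^+G^\delta\dx\leq C,
\]
which proves the identity. Now let $\delta\to0$. Fatou's lemma shows that $\mu^-$
is integrable, and hence so are $\mu$ and $VG^{p-1}$. The limit follows by
dominated convergence.
\end{proof}

\section{Positive and null-criticality of the weights}\label{sec_proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Since $W\geq\gamma^{p-1}f/G^{p-1}$, the first assertion follows from
Lemma~\ref{lem_hardy}. Assume \eqref{eq_H}. Keeping $\eps$, $G$ and $W$ fixed,
consider the powers
\[
v_\delta:=G^{\gamma_\delta},\qquad 0<\delta\leq1.
\]
They satisfy $v_\delta^p=G^{p-1+\delta}$ and
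$|\nabla v_\delta|_A^p=\gamma_\delta^p\,G^{\delta-1}|\nabla G|_A^p$. By
Lemma~\ref{lem_energy}, the functions $|\nabla v_\delta|_A^p$ and $Vv_\delta^p$
are integrable, and
\begin{equation}\label{eq_mass}
\int_\Omega Wv_\delta^p\dx
=\gamma^{p-1}\left((\gamma-\eps)I(\delta)+\int_\Omega fG^\delta\dx\right)<\infty.
\end{equation}
By \eqref{eq_WV} and the energy identity,
$\int_\Omega(W-V)v_\delta^p\dx=\gamma^{p-1}(\gamma-\eps+\delta)I(\delta)$. Hence
\begin{equation}\label{eq_key}
Q_{A,V-W}(v_\delta)=R(\delta)I(\delta),\qquad
R(\delta):=\gamma_\delta^p-\gamma^p-\gamma^{p-1}(\delta-\eps).
\end{equation}
Observe that $R(\eps)=R'(\eps)=0$.

\medskip
{\em Criticality:} Let $U\geq0$ satisfy \eqref{eq_U}. Insert the compactly
supported function $\varphi=(v_\delta-t)^+$ and let $t\downarrow0$. Monotone
convergence on the left and dominated convergence on the right give
\[
\int_\Omega Uv_\delta^p\dx\leq R(\delta)I(\delta).
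\]
If $\eps>0$, the right-hand side vanishes for $\delta=\eps$. If $\eps=0$, it
tends to zero as $\delta\to0$, because $R(\delta)=O(\delta^2)$ and
$I(\delta)=O(1/\delta)$, and we apply Fatou's lemma. In both cases
$\int_\Omega Uv^p\dx=0$, so $U=0$. Thus $Q_{A,V-W}$ is critical, and $v$ is its
ground state by Lemma~\ref{lem_hardy}.

\medskip
{\em Positive-criticality for $\eps>0$:} This is \eqref{eq_mass} with
$\delta=\eps$.

\medskip
{\em Null-criticality for $\eps=0$:} The assumption in (c) says that
$\int_\Omega\mu\dx>0$, so $I(\delta)\to\infty$ as $\delta\to0$ by
Lemma~\ref{lem_energy}. Since $v_\delta^p=v^pG^\delta$, \eqref{eq_mass} gives
\[
\int_\Omega Wv^p\dx\geq(\sup G)^{-\delta}\,\gamma^pI(\delta)\longrightarrow\infty.
\qedhere
\]
\end{proof}

\begin{remark}[On the hypotheses]
(a) Lemma~\ref{lem_energy} shows that $\int_\Omega\mu\dx\geq0$. So the condition
in Theorem~\ref{thm_main}(c), which is weaker than the condition
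$\int_\Omega VG^{p-1}\dx\leq0$ of \cite{DKP}, excludes only the case of equality.
It cannot be dropped. Take $p=2$, $\Omega=\R^3$, $A$ the identity, $V=1/2$, and
$f$ radial, smooth and compactly supported. Then $G=Ce^{-|x|}/|x|$ near infinity,
$W_1$ is bounded, and $\int W_1G\dx<\infty$.

(b) The strict positivity in \cite[Theorem~2.4]{DKP} is to be read with $f>0$, as
in \cite[Theorem~5.1]{DKP}. Indeed, the Newtonian potential of a radial charge
carried by a shell is constant in the enclosed ball, so $W_1$ vanishes there.
\end{remark}

\section{The discrete case}\label{sec_disc}

Let $X$ be countable, $m\colon X\to(0,\infty)$ and $V\colon X\to\R$. Let
$b\colon X\times X\to[0,\infty)$ be a connected graph: $b$ is symmetric, vanishes
on the diagonal, satisfies $\sum_yb(x,y)<\infty$ for every $x$, and any two
vertices are joined by a path along which $b>0$. Write $\nabla_{xy}u=u(x)-u(y)$
and $a^{\langle p-1\rangle}=|a|^{p-1}\operatorname{sgn}a$. Let $C_c(X)$ be the
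space of finitely supported functions, and $\cF$ the space of all $u$ with
$\sum_yb(x,y)|u(y)|^{p-1}<\infty$ for every $x$. For $u\in\cF$ and
$\psi\in C_c(X)$, set
\begin{align*}
Q'_{b,V}(u)(x)&=\frac1{m(x)}\sum_{y\in X}b(x,y)(\nabla_{xy}u)^{\langle p-1\rangle}
+V(x)u(x)^{\langle p-1\rangle},\\
\cE(u,\psi)&=\frac12\sum_{x,y\in X}b(x,y)(\nabla_{xy}u)^{\langle p-1\rangle}
\nabla_{xy}\psi,\\
Q_{b,V}(\psi)&=\cE(\psi,\psi)+\sum_XmV|\psi|^p.
\end{align*}
We also use $\cE(u,\psi)$ for general $\psi$ when all its terms are nonnegative.
Symmetrizing an absolutely convergent double sum gives Green's formula
\begin{equation}\label{eq_green}
\cE(u,\psi)=\sum_Xm\,Q'_{b,0}(u)\psi,\qquad u\in\cF,\ \psi\in C_c(X).
\end{equation}
Hardy weights and the notions of criticality are defined as in
Section~\ref{sec_setting}, with $C_c(X)$ and $m$ in place of $C_c^\infty(\Omega)$
and $\mathrm{d}x$. The ground state is again unique up to a constant factor
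\cite[Theorem~3.3]{F}.

The following result contains \cite[Theorem~6.7]{DKP}. There, null-criticality
requires $\sum_XmVG^{p-1}\leq0$ and the bounded oscillation condition
$\sup_{b(x,y)>0}G(x)/G(y)<\infty$.

\begin{theorem}\label{thm_graph}
Let $0\lneqq f\in\ell^1(X,m)$, let $0<G\in\cF$ solve $Q'_{b,c_\eps V}(G)=f$, and
let $v=G^\gamma$. Then
\[
W=W_{1+\eps}:=\frac{Q'_{b,V}(v)}{v^{p-1}}\geq\gamma^{p-1}\frac{f}{G^{p-1}}\,,
\]
and $W$ is a Hardy weight for $Q_{b,V}$. Suppose further that
\begin{equation}\label{eq_Hd}
\lim_{x\to\bar\infty}G(x)=0\qquad\text{and}\qquad\sum_XmV^-G^{p-1}<\infty.
\end{equation}
Then $Q_{b,V-W}$ is critical with ground state $v$. With respect to $W$, it is
positive-critical if $0<\eps\leq1$, and null-critical if $\eps=0$ and
$c_0\sum_XmVG^{p-1}<\sum_Xmf$.
\end{theorem}

As before, we put $\mu:=f-c_\eps VG^{p-1}=Q'_{b,0}(G)$ and
$v_\delta:=G^{\gamma_\delta}$.

\subsection{The Hardy inequality}\label{ssec_hardy}
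This step is standard, cf.\ \cite{F}. We have $v\in\cF$ since $v\leq1+G$. By
concavity, $\nabla_{xy}v\geq\gamma G(x)^{\gamma-1}\nabla_{xy}G$ for all $x,y$.
Hence $W-V\geq\gamma^{p-1}\mu/G^{p-1}$, which is the stated lower bound for $W$.

Let $\varphi\in C_c(X)$. If $v(x)>v(y)$, the convexity of $|\cdot|^p$, used with
the weights $v(y)/v(x)$ and $\nabla_{xy}v/v(x)$, gives
\[
\frac{|\varphi(x)|^p}{v(x)^{p-1}}\leq\frac{|\varphi(y)|^p}{v(y)^{p-1}}
+\frac{|\nabla_{xy}\varphi|^p}{(\nabla_{xy}v)^{p-1}}\,.
\]
Together with \eqref{eq_green}, this shows that
\begin{equation}\label{eq_picone}
Q_{b,V-W}(\varphi)=\cE(\varphi,\varphi)-\cE\big(v,|\varphi|^p/v^{p-1}\big)\geq0.
\end{equation}

\subsection{The energy identity}
Let $E$ be the set of pairs $(x,y)$ with $b(x,y)>0$ and $G(x)>G(y)$. For such a
pair, which we suppress in the notation, let
\[
r=\frac{G(y)}{G(x)}\in(0,1),\qquad h(s)=\frac{1-r^s}{1-r}\,,\qquad
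\nu_\delta=b(x,y)G(x)^{\delta-1}(\nabla_{xy}G)^p,
\]
and set $I(\delta):=\sum_E\nu_\delta$ for $0\leq\delta\leq1$. The chain rule is
replaced by the identity $\nabla_{xy}G^s=h(s)G(x)^{s-1}\nabla_{xy}G$. Thus, for
$a,s>0$,
\begin{equation}\label{eq_chain}
\cE(G^a,G^s)=\sum_Eh(a)^{p-1}h(s)\,\nu_\delta
\qquad\text{if }\delta=(p-1)(a-1)+s.
\end{equation}
The function $h$ is increasing and concave with $h(0)=0$ and $h(1)=1$, so
\begin{equation}\label{eq_h}
s\leq h(s)\leq1\qquad\text{for }0\leq s\leq1.
\end{equation}

\begin{lemma}[Discrete energy identity]\label{lem_energy_d}
Assume \eqref{eq_Hd}. Then $\mu$ and $VG^{p-1}$ belong to $\ell^1(X,m)$, and for
$0<\delta\leq1$
\[
\delta I(\delta)\leq\sum_Eh(\delta)\nu_\delta=\sum_Xm\mu G^\delta\leq C.
\]
\end{lemma}

\begin{proof}
By \eqref{eq_Hd}, $G$ is bounded and $\mu^+\in\ell^1(X,m)$. Apply
\eqref{eq_green} with $u=G$ and $\psi=(G^\delta-t)^+\in C_c(X)$. On $E$, the
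differences $\nabla_{xy}\psi$ are nonnegative and increase to
$\nabla_{xy}G^\delta$ as $t\downarrow0$. By monotone convergence,
\[
\cE(G,G^\delta)+\sum_Xm\mu^-G^\delta=\sum_Xm\mu^+G^\delta\leq C.
\]
Letting $\delta\to0$, we get $\mu^-\in\ell^1(X,m)$ from Fatou's lemma. It remains
to use \eqref{eq_chain} with $a=1$, $s=\delta$, and \eqref{eq_h}.
\end{proof}

\subsection{Positive and null-criticality}

\begin{proof}[Proof of Theorem~\ref{thm_graph}]
The first assertion was shown in Section~\ref{ssec_hardy}, and
$Q'_{b,V-W}(v)=0$ by the definition of $W$. Assume \eqref{eq_Hd}.

\medskip
{\em Criticality:} Let $U\geq0$ satisfy
$\sum_XmU|\varphi|^p\leq Q_{b,V-W}(\varphi)$ on $C_c(X)$. For $0<\delta\leq1$ and
$t>0$, let
\[
\varphi_t=(v_\delta-t)^+,\qquad
\psi_t=\frac{\varphi_t^p}{v^{p-1}}
=\big((1-t/v_\delta)^+\big)^p\,G^{\gamma-\eps+\delta}.
\]
By \eqref{eq_picone}, \eqref{eq_chain} and \eqref{eq_h},
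\[
\sum_XmU\varphi_t^p+\cE(v,\psi_t)\leq\cE(\varphi_t,\varphi_t)
\leq\cE(v_\delta,v_\delta)\leq I(\delta)<\infty.
\]
Since $\psi_t$ is a nondecreasing function of $G$, all terms of $\cE(v,\psi_t)$
are nonnegative. As $t\downarrow0$, Fatou's lemma and \eqref{eq_chain} give
\begin{equation}\label{eq_key_d}
\sum_XmUv_\delta^p\leq\cE(v_\delta,v_\delta)-\cE(v,G^{\gamma-\eps+\delta})
=\sum_E\Phi(\delta)\nu_\delta,
\end{equation}
where
\[
\Phi(\delta):=h(\gamma_\delta)^p-h(\gamma)^{p-1}h(\gamma-\eps+\delta).
\]
Like the factor $R$ in \eqref{eq_key}, this function satisfies
$\Phi(\eps)=\Phi'(\eps)=0$. If $\eps>0$, we take $\delta=\eps$ and get $U=0$.

If $\eps=0$, the arguments of $h$ in $\Phi$ lie in $[\gamma,2]$. On this interval,
\[
\gamma\leq h\leq2,\qquad
|h^{(j)}|\leq\sup_{0<\rho<1}\frac{\rho^\gamma|\log\rho|^j}{1-\rho}<\infty
\quad(j=1,2).
\]
By Taylor's formula, $|\Phi(\delta)|\leq C\delta^2$ with $C$ depending only on
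$p$. So the right-hand side of \eqref{eq_key_d} is at most $C\delta^2I(\delta)$,
which tends to zero as $\delta\to0$ by Lemma~\ref{lem_energy_d}. Again $U=0$.

\medskip
{\em Positive-criticality for $\eps>0$:} For any $0\leq\eps\leq1$, apply
\eqref{eq_green} with $u=v$ and $\psi=(v-t)^+$, and let $t\downarrow0$. Since
$W\geq0$ and $Vv^p\in\ell^1(X,m)$, monotone and dominated convergence yield
\[
\sum_XmWv^p=\sum_Eh(\gamma)^p\nu_\eps+\sum_XmVv^p.
\]
By \eqref{eq_h}, this is finite if and only if $I(\eps)<\infty$. For $\eps>0$,
the latter holds by Lemma~\ref{lem_energy_d}.

\medskip
{\em Null-criticality for $\eps=0$:} We have to show that $I(0)=\infty$. On $E$
we have $h(\delta)\nu_\delta\leq(1+\sup G)\nu_0$, and $h(\delta)\nu_\delta\to0$
pointwise as $\delta\to0$. If $I(0)$ were finite, Lemma~\ref{lem_energy_d} and
dominated convergence would give
\[
\sum_Xm\mu=\lim_{\delta\to0}\sum_Eh(\delta)\nu_\delta=0.
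\]
But $\sum_Xm\mu>0$ by assumption.
\end{proof}

\section{The linear case: an application}\label{sec_lin}

This section is not needed for the proofs above. In the setting of
Section~\ref{sec_setting}, let $p=2$, $V=0$, $\eps=0$ and $P=Q'_{A,0}$. Let $f>0$
and $G$ be as in Theorem~\ref{thm_main}, with $G\to0$ at $\bar\infty$, so that
\[
W_1=\frac{|\nabla G|_A^2}{4G^2}+\frac{f}{2G}>0.
\]
Let $H$ be the Friedrichs extension of $W_1^{-1}P$, that is, the self-adjoint
operator in $L^2(\Omega,W_1\dx)$ associated with the closure of $Q_{A,0}$. The
first question in \cite[Section~7.3]{DKP} asks whether its spectrum and essential
spectrum equal $[1,\infty)$. It suffices to perturb the exponent in the
functions $G^{1/2+\mathrm{i}\xi}$ considered there and in \cite{DFP}.

\begin{corollary}
Under these assumptions, $\sigma(H)=\sigma_{\mathrm{ess}}(H)=[1,\infty)$.
\end{corollary}

\begin{proof}
We have $H\geq1$ by Lemma~\ref{lem_hardy}. Fix $\lambda=1+4\xi^2$ with
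$\xi\in\R$. For $0<\delta\leq1$, let $u=G^\alpha$ with
$\alpha=(1+\delta)/2+\mathrm{i}\xi$. By \eqref{eq_mass},
$I(\delta)/4\leq\|u\|^2<\infty$, where the norm is that of
$L^2(\Omega,W_1\dx)$. The compactly supported functions $u_t=(1-t/G)^+u$ satisfy
$|u_t|\leq|u|$ and $|\nabla u_t|_A^2\leq CG^{\delta-1}|\nabla G|_A^2$. By
dominated convergence, they tend to $u$ in the form norm as $t\downarrow0$, so
$u$ lies in the form domain. In the weak sense,
\[
(P-\lambda W_1)u=\left(-\delta\Big(\frac\delta4+\mathrm{i}\xi\Big)
\frac{|\nabla G|_A^2}{G^2}+\Big(\alpha-\frac\lambda2\Big)\frac fG\right)u.
\]
Therefore, by Lemma~\ref{lem_energy},
\[
\int_\Omega\frac{|(P-\lambda W_1)u|^2}{W_1}\dx
\leq C\delta^2I(\delta)+C\int_\Omega fG^\delta\dx\leq C.
\]
Thus $u$ is in the domain of $H$ and $\|(H-\lambda)u\|\leq C$, whereas
$\|u\|\to\infty$ as $\delta\to0$. Hence $\sigma(H)=[1,\infty)$. This set has no
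isolated points, so it is also the essential spectrum.
\end{proof}

\end{document}
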